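# Quasiconformal distortion of the lower dimension by counting balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chrontsios Garitsis and Tyson recently bounded the distortion of the lower dimension and the lower spectrum under quasiconformal maps. We give a short proof. We pack the image set with equal balls, pull the balls back, and compare volumes. The resulting inequality between covering numbers treats bounded sets, unbounded sets and the lower spectrum at once. In dimensions $d\ge3$ it also improves the parameters in the spectrum theorem.

## 1. Introduction

### Definitions

Throughout, $d\ge2$, balls are closed, and $|A|$ is Lebesgue measure. Let $N_r(A)$ be the least number of sets of diameter at most $r$ that cover $A$. For a nonempty set $E\subset\mathbb R^d$ put
$$n_E(x,R,\delta)=N_{\delta R}\big(E\cap B(x,R)\big).$$
The *lower dimension* $\dim_LE\in[0,d]$ is the supremum of the $s\ge0$ for which there is $c\in(0,1]$ such that
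$$n_E(x,R,\delta)\ge c\,\delta^{-s}\tag{1}$$
for all $x\in E$, $0<R<\operatorname{diam}E$ and $0<\delta\le1$. For $\delta>1$, inequality (1) is automatic. A single point has lower dimension $0$.

For $t>0$, define $L_t(E)$ in the same way, but require (1) for $0<R<1$ and $0<\delta\le R^t$. This is the *regularized lower spectrum* $\dim^\theta_{L,\mathrm{reg}}E$ at $\theta=1/(1+t)$. It is nondecreasing in $t$.

A homeomorphism $f:\Omega\to\Omega'$ between domains in $\mathbb R^d$ is *$K$-quasiconformal* if $f\in W^{1,d}_{\rm loc}$ and $|Df|^d\le K\det Df$ almost everywhere. The least such $K$ is the outer dilatation $K_O(f)$. The inverse map is also quasiconformal, and the inner dilatation satisfies $K_I(f)=K_O(f^{-1})\le K_O(f)^{d-1}$.

For $p>d$, we say that $f$ satisfies $\mathrm{RH}_p$ if there is a constant $C$ such that
$$\Big(\frac1{|Q|}\int_Q|Df|^p\Big)^{1/p}\le C\Big(\frac1{|Q|}\int_Q|Df|^d\Big)^{1/d}\tag{2}$$
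for all cubes $Q\subset\Omega$ with $\operatorname{diam}Q<\operatorname{dist}(Q,\partial\Omega)$ and $\operatorname{diam}f(Q)<\operatorname{dist}(f(Q),\partial\Omega')$. The distance to the empty set is infinite.

Let $p_O=p_O(d,K)$ be the supremum of the $p$ such that every map with $K_O(f)\le K$ satisfies $\mathrm{RH}_p$. Define $p_I=p_I(d,K)$ in the same way using $K_I$. Both exponents exceed $d$ by Gehring's theorem [G]. If an exponent is infinite, formulas containing it are read as limits.

### Results

**Theorem 1** (Chrontsios Garitsis–Tyson [CT2, Theorems 1.1 and 3.9]). *Let $f:\Omega\to\Omega'$ be $K$-quasiconformal. Suppose that either*

*(a) $E\subset\Omega$ is compact, or*

*(b) $\Omega=\Omega'=\mathbb R^d$ and $E\subset\mathbb R^d$ is arbitrary.*

*Then*
$$\frac{(p_I-d)\dim_LE}{p_I-\dim_LE}\ \le\ \dim_Lf(E)\ \le\ \frac{p_O\dim_LE}{p_O-d+\dim_LE}.$$

This is the stronger of the two forms in [CT2]. Their Theorem 1.1 has $p_O(d,K^{d-1})$ in place of $p_I$. It follows because $p_O(d,K^{d-1})\le p_I$ and the left side is nondecreasing in the exponent.

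**Theorem 2.** *Let $f:\Omega\to\Omega'$ be $K$-quasiconformal, let $E\subset\Omega$ be compact, and let $t>0$. Put*
$$t_-=\frac{(1-d/p_I)\,t}{K},\qquad t_+=\frac{K^{1/(d-1)}\,t}{1-d/p_O}.$$
*Then*
$$\frac{(p_I-d)L_{t_-}(E)}{p_I-L_{t_-}(E)}\ \le\ L_t(f(E))\ \le\ \frac{p_O\,L_{t_+}(E)}{p_O-d+L_{t_+}(E)}.$$

In [CT2, Theorem 3.4] this appears with $K^{d-1}$ in place of $K$ in $t_-$, and with $K$ in place of $K^{1/(d-1)}$ in $t_+$. Since $L_t$ is nondecreasing, Theorem 2 implies that result, and hence [CT2, Theorem 1.2]. The gain for $d\ge3$ comes from using the sharp Hölder exponent.

### Previous work and what is new

Bounds of this form are due to Gehring and Väisälä [GV, G] for Hausdorff dimension, with the sharp planar exponent due to Astala [A]. Kaufman [K] proved them for upper box dimension, and Chrontsios Garitsis and Tyson [CT1] for Assouad dimension. See [T] for a survey.

To my knowledge, the only previous proof of Theorem 1 is that of [CT2]. It has three main parts.

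1. It runs Kaufman's dyadic stopping-time argument along a sequence of scales at which (1) fails. The Morrey–Sobolev inequality is applied in each generation, and the generations are summed.
2. It applies a second reverse Hölder inequality, with a larger exponent, to show that an error term tends to zero.
3. For unbounded sets it proves separately that inversion preserves lower dimension. It then conjugates $f$ by inversions and removes a point singularity.

The new contribution here is a proof that needs none of these steps. They are replaced by the counting lemma of Section 3, which uses one family of equal balls and one volume comparison. We use no result of [CT1] or [CT2]. We also work directly from definition (1), without structural results such as the description of lower dimension by microsets [FHKY].

Some of the ideas are classical. Combining quasisymmetry with Hölder's inequality for the Jacobian goes back to [GV, G]. Our division of points into two classes plays the role of Kaufman's division of cubes into major and minor ones. Packings are transported by planar quasiconformal maps, for other dimensions, in [FRY, MY].

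## 2. Preliminaries

Besides the definitions, the proof of Theorem 1 uses two textbook properties of a quasiconformal map $f:\Omega\to\Omega'$.

* **Change of variables** [V, §33]. For Borel sets $U\subset\Omega$ we have $|f(U)|=\int_U\det Df$.
* **Local quasisymmetry** [H, Theorem 11.14]. There is an increasing homeomorphism $\eta$ of $[0,\infty)$, depending only on $d$ and $K_O(f)$, such that
$$\frac{|f(b)-f(a)|}{|f(z)-f(a)|}\le\eta\Big(\frac{|b-a|}{|z-a|}\Big)\qquad(z\ne a)\tag{3}$$
whenever $a,b,z$ are at distance less than $\frac12\operatorname{dist}(x,\partial\Omega)$ from a common point $x\in\Omega$.

Fix a quasiconformal map $f$ satisfying $\mathrm{RH}_p$, a set $E$ as in (a) or (b), and put $F=f(E)$. Constants denoted by $C$ depend only on $f$, $p$ and $d$.

For $x\in E$ and $R>0$, call $(x,R)$ *admissible* if the cube $Q=x+[-R,R]^d$ lies in $\Omega$ and both (2) and (3) hold on $Q$. In case (b), every pair is admissible. In case (a), there is $R_0>0$ such that every pair with $R\le R_0$ is admissible, because $f$ is uniformly continuous near $E$.

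For an admissible pair put
$$R'=\tfrac12\min_{|z-x|=R}|f(z)-f(x)|.$$
Then
$$B(f(x),2R')\ \subset\ f(B(x,R))\ \subset\ f(Q)\ \subset\ B\big(f(x),2\eta(\sqrt d)R'\big).\tag{4}$$
The first inclusion holds because $2R'$ is the distance from $f(x)$ to the boundary of $f(B(x,R))$. The last follows from (3).

For a Borel set $U\subset Q$, Hölder's inequality and (2) give
$$|f(U)|\le\int_U|Df|^d\le|U|^{1-d/p}\Big(\int_Q|Df|^p\Big)^{d/p}\le C\Big(\frac{|U|}{|Q|}\Big)^{1-d/p}\int_Q|Df|^d .$$
The last integral is at most $K_O(f)|f(Q)|$, which is at most $C(R')^d$ by (4). Hence
$$\frac{|f(U)|}{(R')^d}\le C\Big(\frac{|U|}{R^d}\Big)^{1-d/p}.\tag{5}$$

**Small radii suffice.** If $E$ is bounded, then in the definitions of $\dim_LE$ and $L_t(E)$ it is enough to check (1) for $R\le R_0$, where $R_0>0$ is as small as we like. Indeed, let $D=\max\{1,\operatorname{diam}E\}$. For $R_0<R<D$ we have
$$n_E(x,R,\delta)\ge n_E(x,R_0,\delta D/R_0).$$
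After decreasing $c$, this gives (1) for all $\delta$ below a fixed threshold. Above that threshold, (1) follows from $n_E\ge1$.

## 3. The counting lemma

**Lemma.** *There is a constant $C_1>0$ such that, for every admissible $(x,R)$ and all $\delta,\varepsilon>0$,*
$$n_F(f(x),R',\varepsilon)\ \le\ n_E(x,R,\delta)+C_1\,\delta^{p-d}\varepsilon^{-p}.$$

*Proof.* If $\varepsilon\ge2$, the left side is $1$ and there is nothing to prove. So let $\varepsilon<2$.

Choose a maximal family of disjoint balls $B_1,\dots,B_k$ of radius $\varepsilon R'/4$ with centres in $F\cap B(f(x),R')$. The doubled balls cover this set, so
$$n_F(f(x),R',\varepsilon)\le k.$$
By (4), each $f^{-1}(B_i)$ lies in $B(x,R)$. In particular, the centre of $B_i$ is $f(x_i)$ for some $x_i\in E\cap B(x,R)$.

Call $x_i$ *crowded* if $|x_j-x_i|\le\delta R$ for some $j\ne i$. A set of diameter at most $\delta R$ contains at most one uncrowded point. So there are at most $n_E(x,R,\delta)$ uncrowded points.

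Suppose $x_i$ is crowded, with neighbour $x_j$. Since $f(x_j)\notin B_i$, inequality (3) shows that every $z\in f^{-1}(B_i)\setminus\{x_i\}$ satisfies
$$1\le\frac{|f(x_j)-f(x_i)|}{|f(z)-f(x_i)|}\le\eta\Big(\frac{\delta R}{|z-x_i|}\Big).$$
Thus $f^{-1}(B_i)$ lies in a ball of radius $\delta R/\eta^{-1}(1)$.

Let $m$ be the number of crowded points, and let $U$ be the union of the corresponding sets $f^{-1}(B_i)$. Then $|U|\le Cm(\delta R)^d$, while $f(U)$ consists of $m$ disjoint balls of radius $\varepsilon R'/4$. By (5),
$$m\varepsilon^d\le C\,(m\delta^d)^{1-d/p}.$$
Solving for $m$ gives $m\le C_1\delta^{p-d}\varepsilon^{-p}$. Adding the two counts proves the lemma. ∎

## 4. Proof of Theorem 1

We show that, whenever $f$ satisfies $\mathrm{RH}_p$,
$$\dim_LE\ \ge\ \frac{(p-d)\dim_LF}{p-\dim_LF}.\tag{6}$$
We may assume $\dim_LF>0$. Let $0<s<\dim_LF$, and let $c$ be a constant for which $F$ satisfies (1) with exponent $s$.

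If $E$ is unbounded, we are in case (b) and $F$ is unbounded too. Then every pair $(x,R)$ is admissible and has $R'<\operatorname{diam}F$. If $E$ is bounded, the same holds for all $x\in E$ and all $R$ below some $R_0>0$, by uniform continuity. As noted in Section 2, these radii suffice.

For such a pair and any $\delta>0$, put
$$\varepsilon=M\delta^\gamma,\qquad\text{where}\quad\gamma=\frac{p-d}{p-s},\quad M=\Big(\frac{2C_1}{c}\Big)^{1/(p-s)}.$$
This choice makes $C_1\delta^{p-d}\varepsilon^{-p}=\frac c2\varepsilon^{-s}$. Since $n_F(f(x),R',\varepsilon)\ge c\,\varepsilon^{-s}$, the lemma gives
$$n_E(x,R,\delta)\ \ge\ c\,\varepsilon^{-s}-\tfrac c2\,\varepsilon^{-s}\ =\ \tfrac c2M^{-s}\,\delta^{-\gamma s}.\tag{7}$$
Hence $\dim_LE\ge\gamma s$. Letting $s\uparrow\dim_LF$ proves (6).

Now let $f$ be $K$-quasiconformal. It satisfies $\mathrm{RH}_p$ for all $d<p<p_O$. Letting $p\uparrow p_O$ in (6) and solving for $\dim_LF$ gives the upper bound.

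Since $K_I(f^{-1})=K_O(f)\le K$, the inverse map satisfies $\mathrm{RH}_p$ for all $d<p<p_I$. Apply (6) to $f^{-1}$, with $E$ and $F$ interchanged, and let $p\uparrow p_I$. This gives the lower bound. ∎

## 5. Proof of Theorem 2

The argument is the same, except that we must check the restriction $\varepsilon\le(R')^t$. We need two more facts.

First, a quasiconformal map $g$ is Hölder continuous on compact sets with exponent $K_I(g)^{-1/(d-1)}$ [R, Theorem III.1.11]. Apply this to $g=f^{-1}$. For any $\kappa\ge K_O(f)^{1/(d-1)}$ we obtain $c_0>0$ such that
$$R'\ge c_0R^\kappa\tag{8}$$
for all $x\in E$ and all sufficiently small $R$, uniformly in $x$.

Second, $u\mapsto L_u(E)$ is continuous. This is well known (compare [FY]), and the proof is short. Let $\lambda>1$. If $\delta\le R^u<1$, then $\delta^\lambda\le R^{\lambda u}$. Subdividing the sets of a cover gives
$$n_E(x,R,\delta^\lambda)\le C\delta^{-(\lambda-1)d}\,n_E(x,R,\delta).$$
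Therefore $L_{\lambda u}(E)-(\lambda-1)d\le L_u(E)\le L_{\lambda u}(E)$, which proves continuity.

Now suppose $f$ satisfies $\mathrm{RH}_p$, and put $u=\kappa t/(1-d/p)$. We claim that
$$L_u(E)\ \ge\ \frac{(p-d)L_t(F)}{p-L_t(F)}.\tag{9}$$
We may assume $L_t(F)>0$. Let $0<s<L_t(F)$, let $c$ be the corresponding constant in (1), and define $\gamma$, $M$ and $\varepsilon$ as in Section 4.

Since $\gamma>1-d/p$, we have $\gamma u>\kappa t$. So for all sufficiently small $R$, uniformly in $x\in E$, the pair $(x,R)$ is admissible, $R'<1$, and every $\delta\le R^u$ satisfies
$$\varepsilon=M\delta^\gamma\le MR^{\gamma u}\le(c_0R^\kappa)^t\le(R')^t .$$
The last step is (8). Thus $n_F(f(x),R',\varepsilon)\ge c\,\varepsilon^{-s}$, and (7) follows as before. Hence $L_u(E)\ge\gamma s$. Letting $s\uparrow L_t(F)$ proves (9).

For the upper bound in Theorem 2, take $\kappa=K^{1/(d-1)}$ and let $p\uparrow p_O$. Then $u\to t_+$. Use continuity in (9) and solve for $L_t(F)$.

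For the lower bound, apply (9) to $f^{-1}$, with $E$ and $F$ interchanged and with $t_-$ in place of $t$. We may take $\kappa=K$, since $K_O(f^{-1})\le K^{d-1}$. As $p\uparrow p_I$, the parameter $u=Kt_-/(1-d/p)$ tends to $t$, and continuity gives the bound. ∎
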